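\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ball}{\operatorname{ball}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sa}{{\rm sa}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Jordan structure of asymptotic lifts]{A short proof of the structure theorem for asymptotic lifts of positive maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arveson and St\o rmer that a normal unital positive map on a von Neumann algebra has a unique asymptotic lift, and that this lift is a JW$^*$-dynamical system. The Jordan algebra is found directly inside a corner of a second dual, by means of Kadison's inequality. Neither the Effros--St\o rmer theorem nor any theory of abstract Jordan algebras is used.
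\end{abstract}
\maketitle

\section{Introduction}

Let $\phi$ be a normal unital positive map of a von Neumann algebra $M$ into itself. Extending Arveson's work \cite{Arv} on completely positive maps, Arveson and St\o rmer \cite{AS} attached to $\phi$ a reversible system $(N,\alpha)$, its asymptotic lift, which records the long-term behavior of the powers of $\phi$. Their main theorem, stated in two parts as Theorems 2.5 and 2.6 of \cite{AS}, says that {\em the asymptotic lift exists, is unique, and is a Jordan automorphism of a JW$^{\,*}$-algebra}. In this paper we give a simpler proof, complete in Sections \ref{S:lift} and \ref{S:jordan}.

The difficulty lies in the Jordan structure. In the argument outlined in \cite{AS}, one averages to obtain a positive projection $Q$ of $\ell^\infty(M)$ onto $N$, gives $N$ the product $Q(\frac12(xy+yx))$, and appeals to the method of Corollary 1.6 of \cite{ES}. This depends on two substantial results. The first is the Effros--St\o rmer theorem \cite{ES}, that such a product satisfies the Jordan identity and can be represented by Hilbert space operators. The second is a Jordan version of Sakai's theorem, which provides a weak$^*$-closed representation when the algebra is a dual space (see \cite{Sh}). The completely positive case in \cite{Arv} has the same two stages, with the theorems of Choi--Effros \cite{CE} and Sakai. Prunaru's short proof \cite{Pr} of the Choi--Effros theorem shortens the first stage there, but it uses a Schwarz inequality that fails for positive maps.

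We dispense with both stages. The map $Q$ need not be normal or faithful, but it acquires both properties when it is extended to the second dual, {\em with values still in $N$}, and cut down to its support. One inequality then shows that the compressed copy of $N$ is closed under squaring and is orthogonal to the kernel of this map. Orthogonality makes it weak$^*$-closed. So it is already a JW$^*$-algebra, and there are no axioms to check and no representation to construct. The rest of the proof is shortened too: one formula gives both the projection $Q$ and the existence of the lift, and uniqueness needs none of the three auxiliary Lemmas 3.5--3.7 of \cite{Arv}.

The ingredients have earlier sources. Inverse sequences, and the comparison map and approximation used for uniqueness, are from \cite{Arv}. The application of Kadison's inequality to positive projections, and compression to the support of a normal projection, are due to Effros and St\o rmer \cite{ES}. For the faithful case see also Lemma 5.2 of \cite{AS} and Lemma 1 of \cite{JL}. Mapping a second dual back onto a dual space is the device behind Tomiyama's proof of Sakai's theorem \cite{To}. Our contribution is the combination in Lemma \ref{key}, and in particular its last step, which obtains weak$^*$-closedness without knowing that the embedding is normal.

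In Section \ref{S:core} we deduce the criteria of \cite{AS} for the lift to embed in $M$ and to agree with the multiplicative core. The arguments there are condensed variants of the original ones.

\section{Inverse sequences and asymptotic lifts}\label{S:lift}

In this section we fix terminology and prove existence and uniqueness. A {\em dual operator system} is a weak$^*$-closed self-adjoint subspace $X\subseteq\mathcal B(H)$ containing $\one$. We write $X_*$ for its predual and $\ball X^\sa$ for the self-adjoint part of its closed unit ball, and we put
$$
\|\rho\|_\sa=\sup\{|\rho(x)|:x\in\ball X^\sa\},\qquad \rho\in X_*.
$$
A {\em UP map} is a unital positive linear map that is normal, i.e., weak$^*$-continuous. An {\em isomorphism} is a UP map with a UP inverse. Composition of maps is written as juxtaposition.

\begin{rem}[Recognizing isomorphisms]\label{iso}
Unital positive maps are contractive on self-adjoint elements, so they have norm at most $2$. A normal linear bijection is the adjoint of a bijection of preduals, so its inverse is normal. Also, $0\le x\le 2\cdot\one$ iff $x-\one\in\ball X^\sa$. Hence an injective UP map $X\to Y$ that carries $\ball X^\sa$ onto $\ball Y^\sa$ is an isomorphism.
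\end{rem}

\begin{defn}[\cite{AS}]
Let $\phi:M\to M$ be a UP map on a dual operator system. An {\em asymptotic lift} of $\phi$ consists of a dual operator system $N$, an automorphism $\alpha$ of $N$, and a UP map $E:N\to M$ with $E\alpha=\phi E$, such that
\begin{gather}
E\alpha^{-n}(y)=0\ \text{ for all } n\ge0\ \implies\ y=0,\label{nondeg}\\
\|\rho E\|_\sa=\lim_{k\to\infty}\|\rho\phi^k\|_\sa,\qquad \rho\in M_*.\label{norm}
\end{gather}
\end{defn}

The limit in (\ref{norm}) exists because the sequence decreases. Here is the first half of the main theorem.

\begin{thm}\label{T1}
A UP map $\phi$ on a dual operator system $M$ has an asymptotic lift. Any two asymptotic lifts $(N_i,\alpha_i,E_i)$, $i=1,2$, are related by exactly one isomorphism $\theta:N_1\to N_2$ with $\theta\alpha_1=\alpha_2\theta$ and $E_2\theta=E_1$.
\end{thm}

\begin{proof}
{\em Existence.} Regard $A=\ell^\infty(\mathbb Z,M)$ as a dual operator system of diagonal operators. The {\em inverse sequences} form a weak$^*$-closed subsystem
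$$
N=\{x\in A: x_n=\phi(x_{n+1}),\ n\in\mathbb Z\}.
$$
Put $\alpha(x)_n=x_{n-1}$ and $E(x)=x_0$. Then $\alpha$ is an automorphism, $E\alpha=\phi E$, and $E\alpha^{-n}(x)=x_n$. This gives (\ref{nondeg}), since each term of an inverse sequence determines the earlier ones.

Fix a free ultrafilter $\omega$ on the positive integers and define, as a weak$^*$ limit,
\begin{equation}\label{Q}
Q(a)_n=\lim_{k\to\omega}\phi^{k-n}(a_k),\qquad a\in A,\quad n\in\mathbb Z.
\end{equation}
Normality of $\phi$ gives $Q(a)\in N$. Thus $Q:A\to N$ is a unital positive map, and it fixes each element of $N$.

Let $\rho\in M_*$. Since $E=\phi^kE\alpha^{-k}$, we have $\|\rho E\|_\sa\le\|\rho\phi^k\|_\sa$ for all $k$. By compactness, there is $a\in\ball A^\sa$ with $|\rho\phi^k(a_k)|=\|\rho\phi^k\|_\sa$ for all $k\ge1$. Then
$$
\|\rho E\|_\sa\ge|\rho(Q(a)_0)|=\lim_{k\to\infty}\|\rho\phi^k\|_\sa ,
$$
which proves (\ref{norm}).

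{\em Uniqueness.} It suffices to compare an arbitrary asymptotic lift $(N',\alpha',E')$ with the one just constructed. The conditions $\theta\alpha'=\alpha\theta$ and $E\theta=E'$ force
$$
\theta(y)_n=E'\alpha'^{\,-n}(y),\qquad y\in N',\quad n\in\mathbb Z.
$$
This formula does define a UP map $\theta:N'\to N$ satisfying both conditions, and $\theta$ is injective by (\ref{nondeg}). By Remark \ref{iso}, it remains to show that every $x\in\ball N^\sa$ lies in the weak$^*$-compact set $\theta(\ball N'^{\,\sa})$.

The sets $E(\ball N^\sa)$ and $E'(\ball N'^{\,\sa})$ are weak$^*$-compact, convex and symmetric. By (\ref{norm}), each hermitian $\rho\in M_*$ has the same supremum on both, so they are equal by the Hahn--Banach theorem. Hence for each $n$ we can write $x_n=E'(y_n)$ with $y_n\in\ball N'^{\,\sa}$. The inverse sequence $\theta\alpha'^{\,n}(y_n)$ agrees with $x$ at the index $n$, and therefore at all smaller indices. These sequences lie in $\theta(\ball N'^{\,\sa})$ and converge weak$^*$ to $x$ as $n\to\infty$, so $x$ lies there too.
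\end{proof}

\section{Jordan structure of the asymptotic lift}\label{S:jordan}

We turn to the second half of the main theorem. A {\em JW$^{\,*}$-algebra} is a dual operator system closed under the product $a\circ b=\frac12(ab+ba)$. By polarization, it is enough that it contain the squares of its self-adjoint elements.

\begin{thm}\label{T2}
Let $(N,\alpha,E)$ be an asymptotic lift of a UP map on a von Neumann algebra. Then there is an isomorphism $\pi$ of $N$ onto a JW$^{\,*}$-algebra $J$, and $\pi\alpha\pi^{-1}$ is a Jordan automorphism of $J$. Every JW$^{\,*}$-algebra that is unitally order isomorphic to $N$ is Jordan isomorphic to $J$.
\end{thm}

We use two textbook facts (\cite{Ta}, Sections III.2 and II.3). The second dual of a $C^*$-algebra is a von Neumann algebra, whose normal states are the weak$^*$-continuous extensions of the original states. A weak$^*$-closed left ideal of a von Neumann algebra $R$ has the form $Rp$ for a projection $p\in R$. The only other tool is Kadison's inequality \cite{Ka}: a unital positive map $T$ from a $C^*$-algebra into $\mathcal B(H)$ satisfies
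$$
T(a)^2\le T(a^2),\qquad a=a^*.
$$

\begin{lem}\label{key}
Let $A$ be a von Neumann algebra and $N\subseteq A$ a weak$^*$-closed operator subsystem. Suppose there is a positive projection $Q$ of $A$ onto $N$, not necessarily normal. Then there is a projection $e\in A^{**}$ such that $\pi(x)=exe$ defines an isomorphism of $N$ onto a JW$^{\,*}$-subalgebra of $eA^{**}e$.
\end{lem}

\begin{proof}
{\em Step 1: a faithful normal map.} Let $\Theta:A^{**}\to N$ be the adjoint of the map $\rho\in N_*\mapsto\rho Q\in A^*$. It is normal and extends $Q$. For each normal state $\rho$ of $N$, the functional $\rho\Theta$ is the normal extension of the state $\rho Q$, so $\Theta$ is positive. By the Cauchy--Schwarz inequality for these states,
$$
\{w\in A^{**}:\Theta(w^*w)=0\}=\{w\in A^{**}:\Theta(uw)=0\text{ for all }u\in A^{**}\}.
$$
This is a weak$^*$-closed left ideal, say $A^{**}(\one-e)$. Consequently $\Theta(w)=\Theta(ewe)$ for all $w$, and $\Theta$ is faithful on $W=eA^{**}e$; that is, it annihilates no nonzero positive element of $W$.

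From now on we restrict $\Theta$ to the von Neumann algebra $W$, whose unit is $e$. The map $\pi:N\to W$ is unital and positive, and $\Theta\pi=\id_N$. Hence $P=\pi\Theta$ is a unital positive projection of $W$ onto $J=\pi(N)$, and $\Theta P=\Theta$.

{\em Step 2: $J$ is a Jordan algebra.} Let $a\in J$ and $v\in\ker\Theta$ be self-adjoint. For real $t$ we have $P(a+tv)=a$, so Kadison's inequality gives
\begin{equation}\label{main}
a^2\le P\big((a+tv)^2\big).
\end{equation}
Taking $t=0$, we see that $P(a^2)-a^2$ is a positive element of $\ker\Theta$. It is therefore zero, and $a^2\in J$.

{\em Step 3: $J$ is weak$^*$-closed.} Applying $\Theta$ to (\ref{main}) gives
$$
0\le 2t\,\Theta(a\circ v)+t^2\,\Theta(v^2),\qquad t\in\mathbb R,
$$
so $\Theta(a\circ v)=0$. For fixed $v$, the map $a\mapsto\Theta(a\circ v)$ is linear and normal on $W$. It thus vanishes on the whole weak$^*$-closure $\bar J$ of $J$. Now let $w\in\bar J$ be self-adjoint. The element $v=w-P(w)$ belongs to both $\ker\Theta$ and $\bar J$, so $\Theta(v\circ v)=0$. By faithfulness $v=0$, and $w\in J$. As $\bar J$ is self-adjoint, $\bar J=J$.

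So $J$ is a JW$^*$-algebra. The restriction of $\Theta$ to $J$ is a UP bijection onto $N$. Its inverse $\pi$ is positive, and is normal by Remark \ref{iso}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T1} we may take $N$ to be the space of inverse sequences in the von Neumann algebra $A=\ell^\infty(\mathbb Z,M)$. Lemma \ref{key}, applied to the projection (\ref{Q}), provides $\pi$ and $J$.

The other two assertions follow from Kadison's observation \cite{Ka} that a unital order isomorphism $T$ of JW$^*$-algebras preserves the Jordan product. Indeed, a JW$^*$-algebra contains the unital $C^*$-algebra generated by any one of its self-adjoint elements. So for self-adjoint $a$ we may apply Kadison's inequality to both $T$ and $T^{-1}$, obtaining
$$
T(a)^2\le T(a^2),\qquad a^2\le T^{-1}\big(T(a)^2\big).
$$
Applying $T$ to the second inequality shows that $T(a^2)=T(a)^2$.
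\end{proof}

The proof of the main theorem is now complete. The next two remarks are not needed for it.

\begin{rem}[A formula for the product]
Let $x\in N$ be self-adjoint, and let $s=\Theta(\pi(x)^2)$ be its square in the product transported from $J$. Kadison's inequality for $\Theta$ gives $x^2\le s$ in $A$, so $Q(x^2)\le s$. On the other hand $(exe)^2\le ex^2e$, so $s\le Q(x^2)$. Thus our product is the product $Q(x\circ y)$ of \cite{AS}. Since $x_k^2\le\phi(x_{k+1}^2)$, the sequence $\phi^{k-n}(x_k^2)$ increases with $k$. Polarization now gives the product as a strong limit:
$$
Q(x\circ y)_n=\lim_{k\to\infty}\phi^{k-n}(x_k\circ y_k),\qquad x,y\in N.
$$
This is the analogue of the formula for Poisson boundaries of completely positive maps in Corollary 5.2 of \cite{Iz}.
\end{rem}

\begin{rem}[Completely positive maps]
If $\phi$ is completely positive, so are $Q$, $\Theta$, $\pi$ and $P$. Then $a^*a\le P(a^*a)$ for every $a\in J$, and Step 2 gives $a^*a\in J$. Hence $J$ is a von Neumann algebra and $\pi$ is a complete order isomorphism. This recovers Theorem 5.1 of \cite{Arv} without the theorems of Choi--Effros and Sakai.
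\end{rem}

\section{Embeddable lifts and the multiplicative core}\label{S:core}

We finish by deriving Theorems 3.3, 4.2 and 4.5 of \cite{AS}. Let $(N,\alpha,E)$ be the lift by inverse sequences. It is said to {\em embed} in $M$ if $E$ is isometric on $N^\sa$. The {\em tail system} $M_\infty$ is the set of $y\in M$ such that $y=\phi^k(a_k)$, $k\ge1$, for some bounded sequence $(a_k)$ in $M$. Such a $y$ equals $Q(a)_0$, and conversely $x_0=\phi^k(x_k)$ for $x\in N$. Hence
$$
M_\infty=E(N),\qquad \phi(M_\infty)=M_\infty .
$$
We write $\iota$ for inclusion maps into $M$.

\begin{thm}\label{T3}
For a UP map $\phi$ on a dual operator system $M$, these conditions are equivalent:
\begin{enumerate}
\item[(i)] The asymptotic lift embeds in $M$.
\item[(ii)] $M_\infty$ is weak$^*$-closed and $\phi|_{M_\infty}$ is an order automorphism.
\item[(iii)] $(M_\infty,\phi|_{M_\infty},\iota)$ is an asymptotic lift of $\phi$.
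\end{enumerate}
\end{thm}

\begin{proof}
(i)$\implies$(iii): The normal map $E$ is bounded below, so its range $M_\infty$ is weak$^*$-closed by the closed range theorem. By Remark \ref{iso}, $E$ is an isomorphism onto $M_\infty$, and it carries $\alpha$ to $\phi|_{M_\infty}$.

(iii)$\implies$(ii) holds by definition.

(ii)$\implies$(i): All terms of an element $x\in N^\sa$ lie in $M_\infty^\sa$, where $\phi$ is isometric. So $\|x_n\|$ is independent of $n$, and $\|x\|=\|x_0\|$.
\end{proof}

Now let $M$ be a von Neumann algebra. St\o rmer \cite{St} defines
\begin{gather*}
M_\phi=\{x\in M:\phi(x^*\circ x)=\phi(x)^*\circ\phi(x)\},\\
B_\phi=\{x\in M:\phi^n(x)\in M_\phi,\ n\ge0\},\qquad C_\phi=\bigcap_{n\ge1}\phi^n(B_\phi),
\end{gather*}
and calls $C_\phi$ the {\em multiplicative core}.

\begin{rem}[The algebra $B_\phi$]
We recall from \cite{St} why $B_\phi$ is a JW$^*$-algebra on which $\phi$ is a Jordan endomorphism. The form $\phi(x^*\circ y)-\phi(x)^*\circ\phi(y)$ is positive by Kadison's inequality. By Cauchy--Schwarz, $x\in M_\phi$ iff $\phi(x\circ y)=\phi(x)\circ\phi(y)$ for all $y\in M$. So $M_\phi$ and $B_\phi$ are dual operator systems. If $x\in M_\phi$ is self-adjoint, then $\phi(x^m)=\phi(x)^m$ for all $m$, whence $x^2\in M_\phi$. If $x\in B_\phi$ is self-adjoint, induction then gives $\phi^n(x^2)=\phi^n(x)^2\in M_\phi$ for all $n$.
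\end{rem}

\begin{thm}
Let $\phi$ be a UP map on a von Neumann algebra $M$.
\begin{enumerate}
\item[(i)] $C_\phi$ is a JW$^{\,*}$-algebra contained in $M_\infty$.
\item[(ii)] If the asymptotic lift embeds, then $M_\infty$ is closed under the Jordan product of $M$ iff $M_\infty=C_\phi$.
\item[(iii)] $(C_\phi,\phi|_{C_\phi},\iota)$ is an asymptotic lift iff $\phi$ is faithful on $C_\phi$ and $\|\rho\phi^n\|\to0$ for every $\rho\in M_*$ that vanishes on $C_\phi$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $y\in\phi^n(B_\phi)$ be self-adjoint with $\|y\|\le1$, and write $y=\phi^n(b)$ with $b\in B_\phi^\sa$. For $f(t)=\max(-1,\min(t,1))$ we have $f(b)\in\ball B_\phi^\sa$ and $\phi^n(f(b))=f(y)=y$. Thus
$$
\ball\,\phi^n(B_\phi)^\sa=\phi^n(\ball B_\phi^\sa).
$$
This shows that $C_\phi\subseteq M_\infty$. The right side is weak$^*$-compact, so each Jordan algebra $\phi^n(B_\phi)$ is weak$^*$-closed by the Krein--Smulian theorem. The same then holds for their intersection.

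(ii) If $M_\infty$ is closed under the Jordan product, then by Theorem \ref{T3} it is a JW$^*$-algebra on which $\phi$ is an order automorphism. As in the proof of Theorem \ref{T2}, $\phi$ preserves its Jordan product. Hence $M_\infty\subseteq B_\phi$, and $M_\infty=\phi^n(M_\infty)\subseteq\phi^n(B_\phi)$ for every $n$. With (i), this gives $M_\infty=C_\phi$. The converse is contained in (i).

(iii) By (\ref{norm}), $\|\rho\phi^n\|\to0$ iff $\rho$ vanishes on $E(N)=M_\infty$. By (i) and the Hahn--Banach theorem, the condition on functionals therefore says that $M_\infty=C_\phi$. In that case $\phi$ is a Jordan homomorphism of $C_\phi$ onto itself. If it is faithful there, then it is injective, because $\phi(x^2)=\phi(x)^2$ for self-adjoint $x\in C_\phi$. It is then an order automorphism, and Theorem \ref{T3} applies. Conversely, if the triple is an asymptotic lift, then $\phi$ is injective on $C_\phi$, and (\ref{norm}) gives the condition on functionals.
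\end{proof}

\end{document}
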